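# How small can a determinant for a Macdonald polynomial be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe, Lascoux and Morse gave two determinantal formulas for the Macdonald polynomial $P_\lambda$, of size up to $\exp(c\sqrt N)$, where $N=|\lambda|$. We show that they are the extreme members of one family. The family contains a determinant of size at most $(N+1)^{2d-1}$, where $d$ is the side of the Durfee square of $\lambda$. We then show, by reductions from the permanent, how far any determinantal formula can go. Under hardness hypotheses for the permanent, $P_\lambda$ has a determinant of quasi-polynomial size only if our family contains one, and the worst-case size is $\exp(N^{1/2+o(1)})$. For fixed nondegenerate parameters, polynomial size is possible only in the Schur case. This covers Hall–Littlewood, $q$-Whittaker, Jack and zonal polynomials.

## 1. Introduction

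We use the notation of [M]. Throughout, $\lambda\vdash N$ has Durfee square of side $d$, and $g_n=h_n[X\frac{1-t}{1-q}]$. For a list $x$ of $\ell$ variables, put $\delta=(\ell-1,\dots,0)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The operator $T_{q,x_i}$ replaces $x_i$ by $qx_i$. Integer vectors with equal sums are compared by dominance, that is, by their partial sums.

### 1.1 Previous results

**Formulas.** Lapointe, Lascoux and Morse write $P_\lambda$ as a determinant with first row $s_\mu[X\frac{1-t}{1-q}]$, $\mu\ge\lambda$ [LLM, Theorem 3.1]. A dual determinant has first row $s_\mu[X]$, $\mu\le\lambda$ [LLM, Corollary 3.2]. The extension to root systems [DLM] is also indexed by a whole dominance interval.

Explicit expansions are due to Kerov for hooks and to Lassalle and Schlosser in general; see [LS]. For Jack polynomials, Hallnäs and Langmann [HL] found series that use rows and columns together.

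The branching rule gives a dynamic program over the subpartitions of $\lambda$; see [KE] for the Jack case. So the existence of some determinant of size $N^{O(d)}$ is implicit in known results.

**Lower bounds.** Curticapean, Limaye and Srinivasan [CLS] proved that certain monomial functions $m_\lambda=P_\lambda(q,1)$ are VNP-hard. Bläser, Curticapean, Dutta and Jindal [BCDJ] extended this to all $\lambda$ with polynomially many distinct parts. I know of no earlier hardness result for shapes with few distinct parts, such as squares, or for fixed nondegenerate parameters.

### 1.2 A family of determinants

Fix $a,b\ge0$ with $\lambda_{a+1}\le b$. Consider pairs of partitions $u=(\mu,\nu)$ with $\ell(\mu)\le a$, $\ell(\nu)\le b$ and $|\mu|+|\nu|=N$. Order them as vectors in $\mathbb N^{a+b}$. Put
$$u_0=\big((\lambda_1,\dots,\lambda_a),\ (\lambda_{a+1},\lambda_{a+2},\dots)'\big),\qquad S_u=(-1)^{|\nu|}\,s_\mu\big[X\tfrac{1-t}{1-q}\big]\,s_{\nu'}[X],$$
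$$\omega(u)=(t-1)\sum_{i=1}^a t^{a-i}q^{\mu_i}+(1-q)\sum_{j=1}^b q^{j-1}t^{-\nu_j}.$$
Take auxiliary variables $x_1,\dots,x_a,y_1,\dots,y_b$, set $z_{ij}=y_j/(tx_i)$, and let
$$\mathcal D=(t-1)\sum_{i}\prod_{k\ne i}\frac{tx_i-x_k}{x_i-x_k}\prod_j\frac{1-qz_{ij}}{1-z_{ij}}\,T_{q,x_i}+(1-q)\sum_j\prod_{k\ne j}\frac{y_j-qy_k}{y_j-y_k}\prod_i\frac{1-tz_{ij}}{1-z_{ij}}\,T_{1/t,y_j}.$$
This is a form of the deformed Macdonald–Ruijsenaars operator [SV]. For $u=(\mu,\nu)$ and $v=(\gamma,\eta)$, expand in powers of the $z_{ij}$ and define
$$M_{vu}=[x^{\mu+\delta}y^{\nu+\delta}]\ \Delta(x)\Delta(y)\,\big(\omega(u_0)-\mathcal D\big)\,m_\gamma(x)m_\eta(y)\ \in\mathbb Z[q,t^{\pm1}].$$
For a cell $s$, let $b_\lambda(s)=(1-q^{\mathrm{arm}(s)}t^{\mathrm{leg}(s)+1})/(1-q^{\mathrm{arm}(s)+1}t^{\mathrm{leg}(s)})$.

**Theorem 1.** Form the matrix whose columns are indexed by $u\ge u_0$, with $u_0$ first. Its first row is $(S_u)$, and its other rows are $(M_{vu})$ for $v>u_0$, listed in the same order as the columns. Its determinant equals
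$$(-1)^{\lambda_{a+1}+\lambda_{a+2}+\cdots}\prod_{s\text{ in rows }1,\dots,a}b_\lambda(s)\ \prod_{v>u_0}\big(\omega(u_0)-\omega(v)\big)\cdot P_\lambda .$$
The scalar is nonzero, and the matrix has size at most $(N+1)^{a+b-1}$.

Up to scaling rows, the case $b=0$ is [LLM, Theorem 3.1]. The case $a=0$ is [LLM, Corollary 3.2], after using $P_\lambda(q,t)=P_\lambda(1/q,1/t)$.

One can always take $a=b=d$. For $\lambda=(n,n,2^{n-2})$, both determinants of [LLM] have size at least $p(n-2)=e^{\Omega(\sqrt n)}$, while ours has size $O(n^3)$. As a small check, $\lambda=(1,1)$ and $a=b=1$ give $(1-qt)g_1e_1-(1-q^2)g_2=(1-t^2)e_2$.

### 1.3 Lower bounds

Let $\mathrm{dc}(f)$ be the least size of a matrix with affine-linear entries and determinant $f$. A symmetric function is regarded as a polynomial in $e_1,e_2,\dots$. Using the $p_n$ or the $g_n$ instead, or allowing entries such as $S_u$, changes dc only polynomially (§3). Let $\mathrm{per}_m$ be the $m\times m$ permanent.

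Theorems 2–4 are unconditional reductions. The lower bounds drawn from them are conditional, and each hypothesis is stated.

**Theorem 2 (every shape).** There is an absolute constant $C$ such that, whenever $m\ge2$ and $d\ge128m^{11}$,
$$\mathrm{dc}(\mathrm{per}_m)\le\big(N\cdot\mathrm{dc}(P_\lambda)\big)^C .$$
Here $P_\lambda$ is the Macdonald polynomial over $\mathbb C(q,t)$ or the Jack polynomial over $\mathbb C(\alpha)$.

Suppose that $\mathrm{dc}(\mathrm{per}_m)\ge2^{m^{\Omega(1)}}$. Then a sequence of $P_\lambda$ has determinants of size $\exp((\log N)^{O(1)})$ if and only if $d\le(\log N)^{O(1)}$. In that case Theorem 1 supplies them.

**Theorem 3 (worst case).** Let $\Gamma$ be a bipartite graph with $n+n$ vertices and degrees at most 3. Let $\mathrm{PM}_\Gamma$ be its perfect matching polynomial, with one variable per edge. There is a partition $\lambda$ with $|\lambda|\le n^{2+o(1)}$ such that $\mathrm{dc}(\mathrm{PM}_\Gamma)\le(n\cdot\mathrm{dc}(P_\lambda))^{O(1)}$, with $P_\lambda$ as in Theorem 2.

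Suppose that for each $n$ some such $\Gamma$ has $\mathrm{dc}(\mathrm{PM}_\Gamma)\ge2^{n^{1-o(1)}}$. This is an algebraic analogue of the counting exponential time hypothesis [DHMTW]. Then $\max_{|\lambda|\le N}\mathrm{dc}(P_\lambda)=\exp(N^{1/2+o(1)})$, the upper bound being that of [LLM].

Call $(q,t)\in\mathbb C^2$ *nondegenerate* if $q^it^j\ne1$ for all integers $i,j\ge0$ not both zero. This includes all pairs with $|q|,|t|<1$.

**Theorem 4 (every parameter).** Fix a nondegenerate $(q,t)$ with $q\ne t$, or a Jack parameter $\alpha\in\mathbb C\setminus\mathbb Q_{\le0}$ with $\alpha\ne1$. There is a constant $C$, depending on the parameters, such that for all $m\ge2$
$$\mathrm{dc}(\mathrm{per}_m)\le\Big(m\cdot\max_{|\lambda|\le m^C}\mathrm{dc}(P_\lambda)\Big)^C .$$

Valiant conjectured that $\mathrm{dc}(\mathrm{per}_m)$ is not polynomially bounded. If so, then for nondegenerate parameters the $P_\lambda$ have determinants of polynomial size exactly when $q=t$ (or $\alpha=1$). In that case they are the Jacobi–Trudi determinants.

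## 2. Proof of Theorem 1

We combine the determinant argument of [LLM] with a mixed row and column kernel, of the kind used in [HL, SV]. Let
$$C(z)=\exp\sum_{n\ge1}(1-t^{-n})\frac{p_nz^n}n,\qquad \mathsf Ef=[z^0]\ C(z)\,f[X+(q-1)/z].$$
This is Macdonald's operator in infinitely many variables ([M, VI.4]; see [GHT] for the plethystic form). It satisfies
$$\mathsf EP_\lambda=\Big(1+(t-1)\sum_i(q^{\lambda_i}-1)t^{-i}\Big)P_\lambda ,$$
and these eigenvalues are distinct. Put $\mathsf D=t^a\mathsf E-q^b$. Summing the contribution of the cells below row $a$ by columns gives $\mathsf DP_\lambda=\omega(u_0)P_\lambda$.

**The kernel.** Let $G(x)=\sum g_nx^n$ and $E(y)=\sum e_n(-y)^n$, and put
$$\Pi=\prod_iG(x_i)\prod_jE(y_j)=\sum_{v=(\gamma,\eta)}\Pi_v\,m_\gamma(x)m_\eta(y),\qquad\Pi_v=(-1)^{|\eta|}g_\gamma e_\eta .$$
The substitution $X\to X+(q-1)/z$ multiplies $\Pi$ by
$$R(z)=\prod_i\frac{z-x_i}{z-tx_i}\prod_j\frac{z-qy_j}{z-y_j}=q^bt^{-a}+\sum_w\frac{r_w}{1-w/z}.$$
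Here $w$ runs over the $tx_i$ and the $y_j$, and $r_w$ is the value of $(1-w/z)R(z)$ at $z=w$. The quantities $t^ar_w$ are the coefficients of $\mathcal D$. Moreover
$$[z^0]\frac{C(z)}{1-w/z}=C(w),\qquad C(tx)G(x)=G(qx),\qquad C(y)E(y)=E(y/t).$$
Therefore
$$\mathsf D\Pi=\mathcal D\Pi.\tag{1}$$
By the Jacobi–Trudi identities, $S_u=[x^{\mu+\delta}y^{\nu+\delta}]\Delta(x)\Delta(y)\Pi$. Hence
$$(\omega(u_0)-\mathsf D)S_u=\sum_vM_{vu}\Pi_v.\tag{2}$$

**Triangularity.** After multiplication by $\Delta(x)$ and $\Delta(y)$ respectively, the two products over $k$ in $\mathcal D$ become $T_{t,x_i}\Delta(x)$ and $q^{b-1}T_{1/q,y_j}\Delta(y)$. A decreasing exponent vector can only go down in dominance when it is permuted. Multiplying by $z_{ij}$ also lowers the exponent.

So every exponent in $\Delta(x)\Delta(y)\,\mathcal D\,m_\gamma m_\eta$ is dominated by $v+(\delta,\delta)$, and that exponent has coefficient $\omega(v)$. Thus $M_{vu}=0$ unless $v\ge u$, and $M_{uu}=\omega(u_0)-\omega(u)$. In the same way, $S_u-\Pi_u$ is a combination of the $\Pi_v$ with $v>u$.

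**The values $\omega(u)$ are distinct.** The terms of $\omega(u)$ with negative powers of $t$ determine $\nu$. The remaining terms then determine $\mu$.

**The determinant is an eigenvector.** Apply $\omega(u_0)-\mathsf D$ to the first row. By (2), the result is a sum over $v\ge u_0$ of $\Pi_v$ times a determinant with first row $(M_{vu})_u$. That row is zero if $v=u_0$, and it repeats a later row if $v>u_0$. So the result vanishes, and the determinant is a multiple of $P_\lambda$.

**Normalization.** For $u>u_0$, triangularity shows that $\prod_{v\ge u}(\mathsf D-\omega(v))$ kills $S_u$. This operator does not kill $P_\lambda$, so $S_u$ has no $P_\lambda$-component. The same then holds for $\Pi_u$. The cofactor of $S_{u_0}$ is $\prod_{v>u_0}(\omega(u_0)-\omega(v))$. It remains to find the coefficient of $P_\lambda$ in $g_\mu e_\nu$, where $(\mu,\nu)=u_0$.

The product $g_\mu$ is $Q_\mu=\prod_{s\in\mu}b_\mu(s)\,P_\mu$ plus multiples of $P_\rho$ with $\rho>\mu$. No such $\rho$ is contained in $\lambda$. There is exactly one way to pass from $\mu$ to $\lambda$ by vertical strips of sizes $\nu_1,\nu_2,\dots$, namely column by column.

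By the Pieri rule [M, VI (6.24)], step $j$ contributes $\prod b_\lambda(s)/b_\mu(s)$ over the cells $s$ of $\mu$ in column $j$. So the coefficient is $\prod_{s\in\mu}b_\lambda(s)$, as claimed.

Finally, $\mathbb N^{a+b}$ has at most $(N+1)^{a+b-1}$ vectors with sum $N$. ∎

## 3. Reductions

Determinants and algebraic branching programs simulate each other with polynomial overhead [V, MV]. Hence sums, products and substitutions increase dc at most polynomially. So does Lagrange interpolation of polynomially bounded degree. In particular, we may multiply variables by powers of an auxiliary variable $\varepsilon$ and extract the coefficient of any power of $\varepsilon$.

Write $f\preceq F$ if $f$ is obtained from $F$ by a bounded number of rounds of these operations, each of polynomial size. Here $F$ may be a list of polynomially many polynomials.

By Newton's identities, each of the families $e_n$, $p_n$, $g_n$ is given by small determinants in each of the others. We may therefore pass freely between them. We may also use Macdonald's duality [M, VI (5.1)]. It rescales the $p_n$, conjugates $\lambda$, and exchanges $q\leftrightarrow t$ (or $\alpha\leftrightarrow1/\alpha$).

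For a Laurent series $\Phi=\sum_n\phi_nx^n$ in $x_1,\dots,x_\ell$, put
$$Z_B(\Phi)=\sum_{|n_1|,\dots,|n_\ell|\le B}\phi_n\,w_{1,n_1}\cdots w_{\ell,n_\ell},$$
where the $w_{i,r}$ are independent variables. For a polynomial $\Phi$, let $Z(\Phi)$ be the same sum without the bound.

The *height* of $x^n$ is $\sum_i i\,n_i$. A product of $r$ ratios $x_j/x_i$ with $i<j$ has height at least $r$.

## 4. Proof of Theorem 2

**Lemma 5.** Let $\nu$ be obtained from $\lambda$ by deleting some initial rows and some initial columns. Then $P^{(\alpha)}_\nu\preceq P_\lambda$ for every real $\alpha>0$. If only rows are deleted, then also $m_\nu\preceq P_\lambda$.

*Proof.* The integral form $J_\lambda$ is a polynomial in $q,t$ of degree $O(N^2)$ [HHL]. A determinant over $\mathbb C(q,t)$ can be specialized on a generic grid. Interpolation then gives $J_\lambda$ as a polynomial over $\mathbb C$, with $q,t$ among its variables.

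For a positive integer $\alpha$, the coefficient of $(1-t)^N$ in $J_\lambda(t^\alpha,t)$ is $J^{(\alpha)}_\lambda$ [M, VI.10]. This is a polynomial in $\alpha$ of degree at most $N$ [KS], so we can interpolate again. (Over $\mathbb C(\alpha)$, start at this step.) We obtain every $P_\lambda^{(\alpha)}$ with $\alpha>0$. The leading coefficient in $\alpha$ gives $m_\lambda=\lim_{\alpha\to\infty}P^{(\alpha)}_\lambda$.

The substitution $p_n\to p_n+i\varepsilon^n$ turns $P_\lambda^{(\alpha)}$ into $\sum_\mu\varepsilon^{N-|\mu|}P^{(\alpha)}_{\lambda/\mu}(1^i)\,P^{(\alpha)}_\mu$. By the tableau formula, $P^{(\alpha)}_{\lambda/\mu}(1^i)\ne0$ exactly when $\lambda/\mu$ has at most $i$ cells in each column. So the top coefficient in $\varepsilon$ deletes the first $i$ rows. The same substitution deletes the $i$ largest parts from $m_\lambda$. Columns are deleted by duality. ∎

**Lemma 6.** Suppose $\nu$ has exactly $m\ge2$ columns, each of height at least $4m^4$. Then $\mathrm{per}_m\preceq\{P_\nu^{(k)}:1\le k\le4m^3\}$.

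*Proof.* Fix an integer $k$ with $m^2<k\le4m^3$. Let $\langle\cdot\rangle_e$ be the linear map $x^n\mapsto e_{n_1}\cdots e_{n_m}$, and define $\langle\cdot\rangle_w$ likewise. By the dual Cauchy identity and orthogonality on the torus [M, VI.10], $P^{(k)}_\nu$ is a nonzero multiple of
$$\Big\langle\prod_{i\ne j}(1-x_i/x_j)^k\,P^{(1/k)}_{\nu'}(x)\Big\rangle_e=\pm\langle\Delta^{2k}S\rangle_e,\qquad S=\frac{P^{(1/k)}_{\nu'}(x_1,\dots,x_m)}{(x_1\cdots x_m)^{k(m-1)}}.$$
(For rectangles this is a Hankel hyperdeterminant; compare [BBL].)

By the assumption on heights, $S$ is a polynomial divisible by $x_1\cdots x_m$. So only the free variables $e_n$ with $n\ge1$ occur. Substitute $e_n=\sum_r\binom nr\varepsilon^rw_r$, which amounts to replacing $x_i$ by $1+\varepsilon x_i$. Since $S(1,\dots,1)>0$, the lowest coefficient in $\varepsilon$ is a nonzero multiple of $\langle\Delta^{2k}\rangle_w$.

Next put $w_{2kf+r}=\varepsilon^{f^2}w_{m-f,r}$ for $0\le f<m$ and $|r|\le2m$, and set the other $w$ to zero. A surviving exponent has entries $n_i=2kf_i+r_i$, and its decreasing rearrangement is dominated by $2k\delta$. Since $2m^2<2k$, the decreasing rearrangement of $f$ is dominated by $\delta$. Hence $\sum f_i^2\le\sum\delta_i^2$, with equality only if $f$ is a permutation of $\delta$. The top coefficient is therefore $m!\,Y_k$, where
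$$Y_k=Z_{2m}\Big(\prod_{i<j}(1-x_j/x_i)^{2k}\Big).$$

The monomials retained in $Y_k$ have height at most $2m^3$. So $Y_k$ is a polynomial in $k$ of degree at most $2m^3$, and interpolation gives $Y_1$. Up to reindexing, $Y_1=Z(\Delta^2)$.

In $Z(\Delta^2)$, put $w_{i,2j}=\varepsilon^{j^2}y_{ij}$ and set the variables with odd second index to zero. The top coefficient comes from the permutations of $2\delta$, each with coefficient 1. It is $\mathrm{per}(y_{ij})$. ∎

Let $n_c$ be the multiplicity of the part $c$ in $\nu$. Expanding $\prod_i(1+\sum_cz_cx_i^c)$ gives
$$m_\nu=\Big[\prod_cz_c^{n_c}\Big]\exp\sum_{j\ge1}\frac{(-1)^{j-1}}j\sum_{c_1,\dots,c_j}z_{c_1}\cdots z_{c_j}\,p_{c_1+\dots+c_j}.\tag{3}$$

The next lemma is a variant of the theorem of [BCDJ]. The use of Sidon sets is due to [CLS], and cancellation at a root of a matching polynomial appears in [BCDJ].

**Lemma 7.** Suppose all parts of $\nu$ are less than $2d$, and at least $8m^3$ distinct parts are $\ge d$. Then $\mathrm{per}_m\preceq m_\nu$.

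*Proof.* Among the parts $\ge d$, choose greedily a set $S$ of $2m$ values whose sums $c+c'$ ($c\le c'$) are distinct. This is possible because $s<2m$ chosen values exclude at most $s^3+s^2<8m^3$ values. None of these sums is a part of $\nu$.

Split $S=A\sqcup B$ with $|A|=|B|=m$, and substitute:

- $p_c=\varepsilon^2$ for parts $c\notin S$;
- $p_c=\varepsilon u_c$ and $p_{2c}=\varepsilon^2$ for $c\in S$;
- $p_{c+c'}=-\varepsilon^2y_{cc'}$ for $c\in A$ and $c'\in B$;
- $p_n=0$ otherwise.

Divide $z_c$ by $\varepsilon$ if $c\in S$, and by $\varepsilon^2$ otherwise. Every term in the exponent of (3) then has degree $\le0$ in $\varepsilon$. So the top coefficient of $m_\nu$ is
$$\Big[\prod_cz_c^{n_c}\Big]\exp\Big(\sum_{c\notin S}z_c+\sum_{c\in S}\big(u_cz_c-\tfrac12z_c^2\big)+\sum_{c\in A,\,c'\in B}y_{cc'}z_cz_{c'}\Big).$$

We have $[z^n]e^{uz-z^2/2}=He_n(u)/n!$, and consecutive Hermite polynomials have no common root. Take $u_c$ to be a root of $He_{n_c}$. Then every $c\in S$ must occur in some factor $y_{cc'}$. The part of degree $m$ in $y$ is a nonzero multiple of $\mathrm{per}(y)$. ∎

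**Proof of Theorem 2.** Put $H=4m^4$ and $R=8m^3H$, so that $RH\le d$. Consider the rows $i$ with $d-R<i\le d$. Each has length at least $d$. There are three cases.

1. *Some $H$ of these rows have equal length.* Delete the rows above them, and then all but the last $m$ columns. Lemmas 5 and 6 apply.
2. *One of these rows has $\lambda_i-\lambda_{i+1}\ge H$.* Delete the first $i-m$ rows and the first $\lambda_{i+1}$ columns. There remain $m$ rows of length at least $H$. Lemma 5, duality and Lemma 6 apply.
3. *Neither holds.* Then these rows have at least $R/H=8m^3$ distinct lengths, all less than $\lambda_{d+1}+RH\le2d$. Delete the first $d-R$ rows. Lemmas 5 and 7 apply. ∎

## 5. Proof of Theorem 3

We combine Clos–Beneš routing with Behrend's convexity argument. Assume $n>2$. Let $D=\lceil\sqrt{\log_2n}\,\rceil$, $K=2^D$ and $V=\{0,\dots,K-1\}^D$. Then $n\le|V|\le n^{1+o(1)}$.

Add disjoint edges of weight 1 so that both sides of $\Gamma$ are copies of $V$. Add edges of weight 0, possibly parallel, to make it 3-regular. By König's theorem, it is then the union of three permutations of $V$.

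**Routing.** Every permutation $\pi$ of $V$ is a product of $2D-1$ permutations that change only the coordinates $1,2,\dots,D,\dots,2,1$ respectively.

To see this, consider the lines in direction 1. For each $x$, join the line through $x$ to the line through $\pi(x)$. The resulting bipartite multigraph is $K$-regular, so it has a proper edge colouring with $K$ colours. The first factor replaces $x_1$ by the colour. The middle factors act inside each hyperplane $x_1=\text{const}$, by induction. The last factor corrects the first coordinate.

Replace each edge of $\Gamma$ by the resulting path of odd length $2D-1$. Put the weight on the first edge of the path, and weight 1 on the others. The perfect matching polynomial is unchanged. The new graph is bipartite and consists of $O(D)$ copies of $V$. Call them layers, and number them from 1. Each layer lies on the left or on the right of the bipartition.

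**Labels.** The edges at a left layer $J$ use at most two directions $i,i'$. Label the vertices as follows:
$$x\text{ in left layer }J:\ \ (x,\|x\|^2,x_i,x_{i'},J,0),\qquad y\text{ in right layer }J':\ \ (y,\|y\|^2,0,0,0,J').$$

Suppose two vertices have the same label sum as the ends of an edge of direction $i$. The last two entries show that they lie in the two layers of that edge. The sum determines $x_i$, and hence $y_i$. In the other coordinates, the two ends of the edge share a value $z$, and we get $x+y=2z$ and $\|x\|^2+\|y\|^2=2\|z\|^2$ there. This forces $x=y=z$ in those coordinates. So the two vertices are the ends of that edge.

Encode the labels as integers in $[0,T)$, using a mixed radix large enough that adding two labels causes no carry. We can take $T=2^{D^2+O(D)}=n^{1+o(1)}$. Let $\lambda$ have one part $\lambda_v=T+\mathrm{code}(v)$ for each vertex $v$. The parts are distinct, and $|\lambda|\le n^{2+o(1)}$.

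In (3), set $p_{\lambda_u+\lambda_v}=-\varepsilon\cdot\mathrm{weight}(uv)$ for each edge $uv$, and set all other power sums to zero. The terms with $j=1$ vanish, since all parts are less than $2T$. So the coefficient of $\varepsilon^{\ell(\lambda)/2}$ involves only terms with $j=2$, and it equals $\mathrm{PM}_\Gamma$. By Lemma 5, $\mathrm{PM}_\Gamma\preceq m_\lambda\preceq P_\lambda$. ∎

## 6. Proof of Theorem 4

The parameters are now fixed, so we interpolate in the shape instead. Nondegeneracy makes the $g_n$ free generators and $Q_\lambda$ a nonzero multiple of $P_\lambda$. By duality we may assume $q\ne0$.

Write $[n,j]=1-q^nt^j$. In the Jack case put $k=1/\alpha$ and $[n,j]=n+jk$; all identities are then obtained by setting $t=q^k$ and letting $q\to1$. Define
$$F_j(z)=\sum_{n\ge0}z^n\prod_{i=0}^{n-1}\frac{t^j-q^i}{1-q^{i+1}},\qquad F=F_1 .$$
This is the formal series $(z;q)_\infty/(t^jz;q)_\infty$, so $F_j(z)=F(z)F(tz)\cdots F(t^{j-1}z)$. In the Jack case $F_j=(1-z)^{jk}$, and $t$ is read as 1 in arguments.

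Call the parameters *resonant* if $t^b\in q^{\mathbb Z}$ for some $b\ge1$. In the Jack case this means $k\in\mathbb Q$.

### 6.1 A source of permanents

Let $\ell=2s$. Suppose the decreasing rearrangement of each exponent of a polynomial $\Theta(x_1,\dots,x_\ell)$ is dominated by $D\delta$. Let $\Theta^\circ$ be the sum of the terms for which all partial sums of even length agree with those of $D\delta$.

**Lemma 8.** Let $f(z)=1+f_1z+\dots+f_Dz^D$, with $f_D\ne0$, have at least three nonzero coefficients. Let $s=2m^2(m-1)$. Suppose $\Theta$ is as above and $\Theta^\circ=\big(\prod_{i<j}x_i^Df(x_j/x_i)\big)^\circ$. Then $\mathrm{per}_m\preceq Z(\Theta)$.

*Proof.* **Extracting $\Theta^\circ$.** Put $\tau_c=2Dc-\frac12$ for $1\le c<s$. For a decreasing exponent $n$,
$$\sum_i\max(n_i-\tau_c,0)=\max_j\,(n_1+\dots+n_j-j\tau_c).$$
This is at most its value at $D\delta$, with equality exactly when the partial sums of length $\ell-2c$ agree. So multiply $w_{i,r}$ by $\varepsilon^{2\sum_c\max(r-\tau_c,0)}$. The top coefficient is $Z(\Theta^\circ)$.

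A term of $\Theta^\circ$ determines a two-to-one map $c$ from the indices $1,\dots,\ell$ to the *slots* $0,\dots,s-1$, with larger exponents in larger slots. The factor of a pair $i<j$ contributes $x_i^D$ if $c(i)>c(j)$, and $f_Dx_j^D$ if $c(i)<c(j)$. Hence
$$Z(\Theta^\circ)=\sum_cf_D^{\,\mathrm{asc}(c)}\prod_{i<j,\ c(i)=c(j)=h}\beta(u_{i,h},u_{j,h}).\tag{4}$$
Here $\mathrm{asc}(c)=\#\{i<j:c(i)<c(j)\}$ and $\beta(u,v)=\sum_rf_ru_{D-r}v_r$. The vectors $u_{i,h}=(w_{i,2Dh+r})_{0\le r\le D}$ can be chosen freely.

The form $\beta$ has rank at least 3. Choose $a_1$ with $\beta(a_1,\cdot)\ne0$. The map $u\mapsto\beta(u,\cdot)$ has rank at least 2 on the kernel of $\beta(a_1,\cdot)$. So there is $a_2$ such that $\beta(a_1,a_2)=0$ and the forms $\beta(a_1,\cdot)$, $\beta(a_2,\cdot)$ are independent.

Consider the graph on the cells of an $m\times m$ board, in which two cells are adjacent if they share a row or a column. It has $s$ half-edges, which we identify with the slots. All vectors $u_{i,h}$ not specified below are zero.

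**Vertices.** These use the first $s$ indices. A vertex with half-edges $h_1,\dots,h_p$ gets consecutive indices $L_1,\dots,L_p$. Index $L_i$ is allowed in slots $h_i$ and $h_{i+1}$, read cyclically. In each slot, give the earlier of its two allowed indices the vector $a_1$, and the later one $a_2$.

Since $\beta(a_1,a_2)=0$, a nonzero term of (4) has at most one vertex index in each slot. By counting, it has exactly one. So each vertex has two states. In state 0 every $L_i$ is in $h_i$, and in state 1 every $L_i$ is in $h_{i+1}$.

For each slot $h$, choose vectors $b_h^0,b_h^1$ with the following property. The vector occupying $h$ in state $\sigma$ pairs with $b_h^\tau$ to give 1 if $\sigma=\tau$, and 0 otherwise.

**Edges.** These use the last $s$ indices. An edge $\{h,h'\}$ gets two consecutive indices. The first has vectors $b_h^0$ in $h$ and $b_{h'}^0$ in $h'$. The second has $b_h^1$ in $h$ and $b_{h'}^0+b_{h'}^1$ in $h'$.

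The edge contributes 0 if both its ends are in state 1, and it contributes 1 otherwise. The positions of its two indices are determined by the state at $h$.

**Weights.** Each vertex and each edge uses consecutive indices and a fixed set of slots. So the number of ascents between different groups of indices is constant. The number inside a group depends on the state of a single vertex.

At each vertex $v$, multiply the vector of $L_1$ in $h_2$ by a variable $y_v$. Then (4) becomes a nonzero constant times $\sum_I\prod_{v\in I}c_vy_v$. Here $I$ runs over the independent sets, and each $c_v$ is a power of $f_D$. Rescale the $y_v$ and take the part of degree $m$. This is $\mathrm{per}_m$. ∎

### 6.2 Interpolating in the shape

For $\kappa\in\mathbb Z^\ell$, define
$$\Phi_\kappa=\prod_{i<j}(1-x_j/x_i)\sum_\theta C_\theta\prod_{i<j}(x_j/x_i)^{\theta_{ij}},$$
where $\theta$ runs over the strictly upper triangular matrices with entries in $\mathbb N$. The coefficients are
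$$C_\theta=\prod_{i<h}\prod_{n=1}^{\theta_{ih}}\Big(\frac{[-n,1]}{[-n,0]}\prod_{i<j\le h}\rho^-_{ij}(\sigma_{ijh}+n)\prod_{i<j<h}\rho^+_{ij}(\sigma_{ijh}+n-1-\theta_{jh})\Big),\tag{5}$$
$$\sigma_{ijh}=\sum_{r>h}(\theta_{ir}-\theta_{jr}),\qquad\rho^\pm_{ij}(r)=\frac{[\kappa_i-\kappa_j+r,\ j-i\pm1]}{[\kappa_i-\kappa_j+r,\ j-i]}.$$

For the moment, let $q,t$ be indeterminates. Put $A_i(\tau)=\prod_{j\ne i}\frac{\tau x_i-x_j}{x_i-x_j}$, expanded in the ratios $x_{r+1}/x_r$. We use a theorem of Noumi and Shiraishi [NS, Theorem 1.3], with parameters $(1/q,t/q)$ and $s_i=t^{\ell-i}q^{\kappa_i}$. It states that $\psi=x^{-\kappa}\Phi_\kappa/\Delta$ satisfies
$$\sum_iA_i(t/q)\,T_{1/q,x_i}\psi=\Big(\sum_it^{\ell-i}q^{\kappa_i}\Big)\psi.\tag{6}$$
Formula (5) is their coefficient, rewritten in terms of $s_i/s_j$.

We need two consequences. The first is Shiraishi's raising operator formula: if $\kappa$ is a partition, then
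$$Q_\kappa=\sum_n\big([x^n]\Phi_\kappa\big)\,g_{\kappa_1-n_1}\cdots g_{\kappa_\ell-n_\ell}.\tag{7}$$
Indeed, $\Delta A_i(\tau)=T_{\tau,x_i}\Delta$. So (6) says that $\Psi=x^{-\kappa}\Phi_\kappa$ is an eigenvector of $\Psi\mapsto\sum_iT_{q,x_i}^{-1}(A_i(t)\Psi)$. By (1) with $(a,b)=(\ell,0)$, the constant term of $\Psi\Pi$ is an eigenvector of $\mathsf D$ with the eigenvalue of $Q_\kappa$. It equals $g_\kappa$ plus higher terms in dominance, so it is $Q_\kappa$.

The second is
$$x^{3\delta}\Phi_{-3\delta}=\Delta(x)\,P_{2\delta}(x;1/q,t/q).\tag{8}$$
This holds because, for indeterminate parameters, a series solution of (6) is determined by its leading term [NS, Theorem 1.1].

We now return to the fixed parameters. Let $\mathcal Q$ denote a list of polynomials $Q_\kappa$ with $\kappa=M(\ell,\ell-1,\dots,1)$, where $M$ is bounded by a polynomial in $\ell$ and $B$.

**Lemma 9.** We have $Z_B\big(\prod_{i<j}F(x_j/x_i)\big)\preceq\mathcal Q$. If the parameters are not resonant, then $\Phi_{-3\delta}$ is defined and $Z_B(\Phi_{-3\delta})\preceq\mathcal Q$.

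*Proof.* Assume $\ell\ge2$. Put $H=\ell^2B$ and take $M>H$. In (7), set $g_{Mf-r}=\varepsilon^{f^2}w_{\ell+1-f,r}$ for $1\le f\le\ell$ and $|r|\le B$. Set the other $g_n$ with $n\ge1$ to zero. The value $g_0=1$ corresponds to $f=r=0$.

A surviving term has $\kappa_i-n_i=Mf_i-r_i$. Put $f^0_i=\ell+1-i$. The partial sums of $n$ are $\le0$ and $M>\ell B$, so the partial sums of $f-f^0$ are $\ge0$. Therefore
$$\sum_if_i^2-\sum_i(f_i^0)^2=\sum_i(f_i-f_i^0)^2+2\sum_{j=1}^\ell\sum_{i\le j}(f_i-f_i^0)\ \ge0,$$
with equality only for $f=f^0$. The lowest coefficient in $\varepsilon$ is thus $Z_B(\Phi_{M\delta})$.

By the height bound, only matrices with $\sum\theta_{ij}\le H$ contribute to $Z_B(\Phi_{M\delta})$. Each such $C_\theta$ has at most $2\ell H$ factors $\rho^\pm_{ij}(r)$, all with $|r|\le H$. So, apart from the nonzero constants $[-n,0]$, a common denominator is
$$W=\prod_{j=1}^{\ell-1}\prod_{|r|\le H}[Mj+r,\,j]^{2\ell H}.$$
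By nondegeneracy, $W\ne0$ for $M>H$. So the identity just derived specializes to our parameters.

The product $W\cdot Z_B(\Phi_{M\delta})$ is a polynomial in $u=q^M$ (in the Jack case, in $u=M$). Its degree is polynomial in $\ell$ and $B$. Distinct $M$ give distinct $u$, so we can interpolate it.

At $u=0$ (in the Jack case, as $u\to\infty$), every $\rho^\pm_{ij}$ becomes 1. This gives the first claim, since
$$(1-z)\sum_{\theta\ge0}z^\theta\prod_{n=1}^\theta\frac{[-n,1]}{[-n,0]}=F(z).$$
Without resonance, no bracket $[r,j]$ with $j\ge1$ vanishes. We may then evaluate at $M=-3$, which gives the second claim. ∎

### 6.3 Nonresonant parameters

Put $\Theta=x^{3\delta}\Phi_{-3\delta}$. For indeterminate parameters, (8) shows that $\Theta$ is an antisymmetric polynomial whose sorted exponents are dominated by $3\delta$. Its coefficients are regular at our parameters, so these properties persist.

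By antisymmetry, $\Theta^\circ$ is determined by the terms with $n_1+\dots+n_{2c}=3(\delta_1+\dots+\delta_{2c})$ for all $c$. These terms involve only the ratios $x_{2c}/x_{2c-1}$. By (5), they sum to $x^{3\delta}\prod_cf(x_{2c}/x_{2c-1})$, where
$$f(z)=(1-z)\sum_{\theta\ge0}z^\theta\prod_{n=1}^\theta\frac{[-n,1]\,[n-3,0]}{[-n,0]\,[n-3,1]}=(1-z)(1+\gamma z+z^2).$$
Here $\gamma-1=q(1-t)/(q^2-t)$, or $\gamma-1=k/(k-2)$ in the Jack case. This is nonzero, so $f=1+(\gamma-1)z-(\gamma-1)z^2-z^3$ has four nonzero coefficients.

The polynomial
$$\prod_{i<j}x_i^3f(x_j/x_i)=\Delta(x)\prod_{i<j}(x_i^2+\gamma x_ix_j+x_j^2)$$
is also antisymmetric, and it has the same terms of this kind. So Lemma 8 applies to $\Theta$. Together with Lemma 9 for $B=3\ell$, it gives $\mathrm{per}_m\preceq Z(\Theta)\preceq\mathcal Q$.

### 6.4 Resonant parameters

Let $b\ge1$ be minimal such that $t^b=q^a$ for some integer $a$. In the Jack case, write $k=a/b$ in lowest terms. Nondegeneracy gives $a\ge1$, and $q\ne t$ (or $k\ne1$) gives $ab\ge2$.

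Now $F_b(z)=(z;q)_a$ is a polynomial. Hence
$$f(z)=\prod_{r=0}^{b-1}F_b(t^{-r}z)$$
is a polynomial of degree $ab$. Its coefficient of $z$ is $-(\sum_{r<b}t^{-r})(\sum_{i<a}q^i)$, or $-ab$ in the Jack case. This is nonzero, so $f$ has at least three nonzero coefficients. By Lemma 8, it suffices to obtain $Z_B(\prod_{i<j}f(x_j/x_i))$ with $B=ab\ell$. We do this by merging variables in groups of $b$.

Give each variable $x_i$ a positive integer *size* $j_i$, and consider
$$\prod_{i<i'}\ \prod_{0\le r<j_i}\ \prod_{0\le r'<j_{i'}}F(t^{r-r'}x_{i'}/x_i).$$
For $1\le j\le b$, let $K_j$ be this series when the list of sizes consists of $\ell$ copies of $(j,1^{b-j})$. Lemma 9 provides $Z_B(K_1)$, and $K_b=\prod_{i<i'}f(x_{i'}/x_i)$. Since $b$ is a constant, the next lemma completes the proof of Theorem 4.

**Lemma 10.** For $1\le j<b$, we have $Z_B(K_{j+1})\preceq Z_{B'}(K_j)$, with $B'$ polynomial in $\ell$ and $B$.

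*Proof.* Call the first two variables $(x,x')$ of each of the $\ell$ groups a *pair*. Write $K_j=K'\prod_{\text{pairs}}F_j(x'/x)$. Then $K_{j+1}$ is obtained from $K'$ by setting $x'=t^{-j}x$ in every pair.

**Truncation.** Measure height using the numbering of the variables of $K_{j+1}$, so that the two members of a pair have the same number. The factors $F_j(x'/x)$ then have height 0. Every monomial relevant to $Z_B(K_{j+1})$ has height at most $H=(b\ell)^2B$.

By coefficient extraction, keep only the part of $Z_{B'}(K_j)$ of height at most $H$. The monomials of $K'$ that remain have all exponents in $[-H,H]$.

Write $F_j=\sum_sA_sz^s$. Fix a pair, and let $w_r,w'_r$ be its variables in $Z_{B'}(K_j)$. A monomial of $K'$ containing $x^nx'^{\,n'}$ receives from this pair the factor $\sum_sA_sw_{n-s}w'_{n'+s}$. It suffices to find a substitution such that
$$\sum_{s\ge0}A_s\,w_{n-s}\,w'_{n'+s}=t^{-jn'}\,\bar w_{n+n'}\qquad(|n|,|n'|\le H).\tag{9}$$
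Here $\bar w_E$ is a new variable for $|E|\le B$, and zero otherwise. For the unpaired variables, we just set $w_{i,r}=0$ when $|r|>B$.

**The substitution.** Choose disjoint sets $\mathcal M_E$, for $|E|\le B$, each consisting of $2H+1$ positive multiples of $5H$ of polynomial size. For $M\in\mathcal M_E$, put $w'_M=1$ and $w_{E-M}=c_M\bar w_E$, with constants $c_M$ to be chosen. Set all other $w_r$ and $w'_r$ to zero. Take $B'$ larger than the absolute values of all indices used.

A nonzero term of (9) has $n-s=E-M$ and $n'+s=M'$. Then $|M'-M|=|n+n'-E|\le3H$, so $M=M'$ and $E=n+n'$. Thus (9) follows if, for every $E$,
$$\sum_{M\in\mathcal M_E}c_MA_{M-n'}=t^{-jn'}\qquad(|n'|\le H).$$

**This square system is invertible.** By minimality of $b$, we have $t^j\notin q^{\mathbb Z}$, so no $A_s$ vanishes. For $0\le p\le2H$,
$$A_{M-H+p}=A_{M-H}\,R_p(q^{M-H}),\qquad R_p(v)=\prod_{i=0}^{p-1}\frac{t^j-q^iv}{1-q^{i+1}v}.$$
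For $p\ge1$, the function $R_p$ has a pole at $v=q^{-p}$, and $R_0,\dots,R_{p-1}$ do not. So $R_0,\dots,R_{2H}$ are linearly independent.

A nontrivial combination of them has a numerator of degree at most $2H$. It cannot vanish at the $2H+1$ distinct points $q^{M-H}$, $M\in\mathcal M_E$. Hence the matrix $(A_{M-n'})$ is invertible.

In the Jack case, $jk\notin\mathbb Z$. The same argument applies to $R_p(v)=\prod_{i<p}\frac{v+i-jk}{v+i+1}$, evaluated at $v=M-H$. ∎
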